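\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Specialization of Lauricella's function to reducible ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\app}[4]{F_{#1}\!\left(\left.\genfrac{}{}{0pt}{}{#2}{#3}\right|#4\right)}
\newcommand{\hpg}[3]{{}_2{\rm F}_1\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\TT}{{\bf T}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\maketitle

\begin{abstract}
Lauricella's function $F_D$ in $n-3$ variables satisfies a differential system of rank $n-2$. We determine when this system becomes reducible along an algebraic curve. Apart from finitely many classes of rational parameters for each $n$, this happens exactly when a rational change of the integration variable, of bounded degree, splits Euler's integrand. If the parameters satisfy no small two-term relation, the differential Galois group contains $SL(n-2)$ along every algebraic curve. For Appell's $F_1$ function we obtain a complete list of five families, outside the cases of finite and arithmetic monodromy.
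\end{abstract}

\section{Introduction}

Lauricella's hypergeometric function $F_D$ is given by the multiple series
\begin{equation}
\app D{a;\;b_1,\ldots,b_m}{c}{z_1,\ldots,z_m}=\sum_{k_1,\ldots,k_m\ge0}
\frac{(a)_{k_1+\cdots+k_m}}{(c)_{k_1+\cdots+k_m}}\prod_{i=1}^m\frac{(b_i)_{k_i}z_i^{k_i}}{k_i!}.
\end{equation}
The cases $m=1$ and $m=2$ are the Gauss function and Appell's $F_1$. Up to a constant, $F_D$ equals Euler's integral $\int_1^\infty\Phi_\mu\,du$, where $n=m+3$ and
\begin{equation}\label{eq:euler}
\begin{gathered}
\Phi_\mu=\prod_{i=1}^{n-1}(u-x_i)^{-\mu_i},\qquad
(x_1,\ldots,x_n)=(0,1,z_1,\ldots,z_m,\infty),\\
(\mu_1,\ldots,\mu_n)=\big(c-\textstyle\sum b_i,\;1+a-c,\;b_1,\ldots,b_m,\;1-a\big).
\end{gathered}
\end{equation}
We call the $\mu_i$ {\em exponents}. They add up to $2$, and mostly matter only modulo $\ZZ$. The integrals of $\Phi_\mu\,du$ satisfy a Fuchsian system of rank $n-2$, which is irreducible when no exponent is an integer. We assume this throughout.

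A reduction formula for $F_D$ typically arises from a curve on which the order of this system drops. So it is natural to ask:
\begin{quote}
For which exponents, and along which algebraic curves, does Lauricella's system become reducible?

For which exponents is the differential Galois group as large as possible along all algebraic curves at once?
\end{quote}
Vid\=unas \cite{Vid} studied second order specializations of Appell's functions. For $F_1$ he characterized them by a non-linear differential equation and found some solutions, but did not determine all algebraic ones. The difficulty is that the degree of the curve is not bounded in advance. We treat all curves, all orders of reduction and any number of variables.

\begin{definition}\label{def}\rm
A {\em univariate specialization} is a non-constant algebraic map $t\mapsto x(t)$ from a smooth connected affine curve $C$ to the moduli space $M_{0,n}$ of $n$ distinct points on $\PP^1$. Put $Y_t=\PP^1\setminus\{x_1(t),\ldots,x_n(t)\}$, and let $L_\mu$ be the rank one local system defined by $\Phi_\mu$ on the total space ${\cal Y}$ of these curves. The restricted Lauricella system is denoted by $H_\mu$. It is a differential module over $\CC(C)$, and also a local system with fibres $H^1(Y_t,L_\mu)$.

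The specialization is {\em reducible} if $H_\mu$ is reducible over some finite extension of $\CC(C)$.

Let $w=g(u)$ be a rational function with coefficients algebraic over $\CC(C)$. We say that $g$ {\em splits the integrand} if, over a finite cover of an open part of $C$,
\[
g_*L_\mu=V_1\oplus V_2,\qquad\mbox{with } H^1(\PP^1,j_*V_1)\ne0,\quad H^1(\PP^1,j_*V_2)\neq0
\]
on the fibres. Here and below, $j$ is the inclusion of the open set on which a local system is defined.
\end{definition}

If the specialized function satisfies an equation of order less than $n-2$ with algebraic coefficients, the specialization is reducible. If $g$ splits the integrand, then $H_\mu$ is the direct sum of the two cohomology groups above. Our main result is that reducibility has no other source.

\begin{theorem}\label{th:main}
For each $n\ge4$ there is a number $N_0=N_0(n)$ with the following property. Suppose that the exponents $\mu_i\in\CC\setminus\ZZ$ are not all rational with a common denominator at most $N_0$. Then a univariate specialization is reducible if and only if the integrand is split by a rational substitution of degree at most $N_0$.
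\end{theorem}

\begin{theorem}\label{th:sl}
The number $N_0(n)$ can be chosen so that the following holds as well. Suppose that $k\mu_i+l\mu_j\notin\ZZ$ for all $i\ne j$ and all integers $(k,l)\ne(0,0)$ with $|k|,|l|\le N_0$. Then the differential Galois group of every univariate specialization contains $SL(n-2)$.
\end{theorem}

The point of both statements is that $N_0$ does not depend on the curve. For rational exponents they are statements about arbitrary non-isotrivial families of cyclic covers $y^N=\prod(u-x_i)^{a_i}$. For Appell's $F_1$ we make everything explicit in Theorem \ref{th:f1}:
\begin{itemize}
\item Outside the cases of finite and arithmetic monodromy there are exactly five families of reducible specializations. The quadratic one is in \cite{Vid}. The others come from three cubic substitutions and a quartic one.
\item Four of the five second order equations are pull-backs of the Gauss equation. The remaining one is a Heun equation with a free parameter that is not such a pull-back.
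\end{itemize}
Our proof does not give a numerical value of $N_0(n)$, and Appell's $F_2$, $F_3$, $F_4$ are not treated.

The method is to let the exponents vary. In Section \ref{sec:system} we see that the reducible exponents for a given curve form rational affine families. In Section \ref{sec:line} we treat a family with one free parameter, using contiguity relations and Hodge theory on the level sets of a rational function. Section \ref{sec:uniform} shows that only finitely many families occur for all curves together. The two theorems are deduced in Section \ref{sec:proofs}. The Appendix states the quoted facts (A1)--(A4) and reviews related work.

\section{The system and its parameters}\label{sec:system}

Put $\omega_k=u^k\Phi_\mu\,du$ and $Q=\prod_{i<n}(u-x_i)$. For real exponents, $H_\mu$ is a polarized complex variation of Hodge structure with types $(1,0)$ and $(0,1)$, and $F^1$ consists of the square integrable holomorphic forms \cite{DM,Loo}.

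\begin{lemma}\label{lem:basis}
The forms $\omega_0,\ldots,\omega_{n-3}$ are a basis of $H_\mu$, and the connection matrix in this basis is affine linear in $\mu$. If $\mu_1,\ldots,\mu_{n-1}\in(0,1)$ and $p=\lfloor\mu_1+\cdots+\mu_{n-1}\rfloor$, then $F^1$ is spanned by $\omega_0,\ldots,\omega_{p-1}$. If $0<p<n-2$, the Higgs field is not zero on $C$.
\end{lemma}
\proof As no exponent is an integer, exact forms remove all poles and lower the degree to $n-3$. The rank is $n-2$, so we have a basis. The derivative of $\omega_k$ is $\sum_i\mu_i\dot x_i\,\omega_k/(u-x_i)$. The exact form $d\big(Q\Phi_\mu/(u-x_i)\big)$ expresses $\mu_i\,\omega_0/(u-x_i)$ in the basis with coefficients affine linear in $\mu$. This gives the first claim.

The form $\omega_k$ is square integrable exactly when $k<p$. For the dual local system the square integrable forms are spanned by $u^l\Phi_\mu^{-1}du/Q$ with $l<n-2-p$. The Higgs field pairs the tangent vector $\dot x$ with the products $u^{k+l}du^2/Q$. If $0<p<n-2$, these span the cotangent space of $M_{0,n}$. \qed

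Let $\TT$ be the torus of classes $[\mu]=(e^{2\pi i\mu_1},\ldots,e^{2\pi i\mu_n})$. The conditions $\mu_i\in\ZZ$ define {\em walls}, which we tacitly remove from all parameter spaces. The monodromy matrices of $H_\mu$ are regular functions of $[\mu]$ off the walls, defined over $\QQ$.

A {\em coset} means a translate $T\subset\TT$ of a subtorus by a torsion point, not contained in a wall. We write $T=A/\Lambda$, where $A=\mu^0+\Lambda\otimes\CC$, the vector $\mu^0$ is rational, and $\Lambda\subset\ZZ^n$ is a lattice. The walls cut the real part of $A$ into convex {\em chambers}. For $\lambda\in\Lambda$, multiplication by the rational function
\[
f_\lambda=\Phi_{\mu+\lambda}/\Phi_\mu=\prod_{i<n}(u-x_i)^{-\lambda_i}
\]
identifies $H_{\mu+\lambda}$ with $H_\mu$. These are the contiguity relations.

Let $E_\mu$ denote either $H_\mu$ or the module $\mathfrak{sl}(H_\mu)$ of traceless endomorphisms, and let $\rho$ be its rank. Let $R(E,C)\subset\TT$ be the set where $E_\mu$ is reducible over a finite extension of $\CC(C)$. The differential Galois group of $H_\mu$ contains $SL(n-2)$ exactly when $[\mu]\notin R(\mathfrak{sl}(H),C)$.

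\begin{lemma}\label{lem:cosets}
There is one finite cover of $C$ on which $E_\mu$ is reducible for all $[\mu]\in R(E,C)$. The set $R(E,C)$ is Zariski closed, is defined over $\QQ$, and is a finite union of cosets.
\end{lemma}
\proof Suppose that a group acts irreducibly in dimension $\rho$, and a normal subgroup of finite index acts reducibly. If the restriction is not isotypic, the stabilizer of an isotypic component has index at most $\rho$ and acts reducibly. Otherwise the space is $W\otimes U$ with $\dim U\ge2$, and the group acts on $\PP(U)$ through a finite group. By Jordan's theorem a subgroup of index bounded in terms of $\rho$ fixes a line in $U$. As $\pi_1(C)$ has finitely many subgroups of bounded index, the first claim follows. Reducibility on a fixed cover is a closed condition defined over $\QQ$.

The set $R(E,C)$ depends only on the image of $\pi_1(C)$ in $\pi_1(M_{0,n})$. After specializing the field of definition we may therefore assume that $C$ and $x$ are defined over $\overline\QQ$. The set $\widetilde R$ of vectors $\mu$ with $[\mu]\in R(E,C)$ is closed, and by Lemma \ref{lem:basis} it is stable under ${\rm Aut}(\CC/\overline\QQ)$. Hence it contains the $\overline\QQ$-Zariski closure of each of its points. There are countably many such closures. By Baire's theorem, each analytic component of $\widetilde R$ is one of them. Now apply (A4). \qed

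From now on we replace $C$ by the cover of Lemma \ref{lem:cosets}. Fix a countable algebraically closed field $k_0$ over which $C$ and $x$ are defined. A point $\mu\in A$ is {\em generic} if it is generic in $A$ over $k_0$, and $[\mu]$ is generic in $T$ over $\overline\QQ$. Generic points are dense in every chamber.

\begin{lemma}\label{lem:proj}
Let $\varepsilon_1,\ldots,\varepsilon_d$ be the projectors onto the isotypic components of $H_\mu$, or of $\End(E_\mu)$, for generic $\mu\in A$. In the basis derived from the $\omega_k$ they are rational functions of $\mu$, and they commute with the contiguity shifts by $d!\,\Lambda$. In a topological basis they are rational functions on the torus $A/d!\,\Lambda$, defined over $\overline\QQ$.
\end{lemma}
\proof Consider the differential module over the field of constants $k_0(A)$, and let $Z$ be the centre of its algebra of horizontal endomorphisms. At a real generic point the monodromy is semisimple by (A1), so $Z$ is a finite \'etale $k_0(A)$-algebra of degree $d$. Contiguity lifts the translations by $\Lambda$ to automorphisms of $Z$. The branch divisor of $Z$ in the affine space $A$ is therefore invariant under the Zariski dense group $\Lambda$, and so is empty. Hence $Z=k_0(A)^d$. The group $\Lambda$ permutes the $d$ idempotents, which proves the first claim.

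The period matrix is holomorphic in $\mu$. So in a topological basis the projectors are single-valued meromorphic functions on $A/d!\,\Lambda$. They are also algebraic over $\overline\QQ(T)$, hence rational. \qed

\section{Families with a free parameter}\label{sec:line}

Let $K_s$ be the Kummer local system $w^s$ on $\Gm$. If $V$ is a local system on an open part of $\Gm$, then for all but finitely many $s$ modulo $\ZZ$ the only cohomology of $j_*V\otimes K_s$ on $\Gm$ is $H^1$. It equals $H^1(\PP^1,j_*(V\otimes K_s))$, and has dimension
\begin{equation}\label{eq:dim}
\sum_{w\in\Gm}{\rm codim}\,\big(\mbox{local invariants of $V$ at $w$}\big).
\end{equation}
For irreducible $V$ this number is zero exactly when $V$ is a Kummer system.

\begin{lemma}\label{lem:kummer}
Let $W$ be a polarized complex variation of Hodge structure with types $(1,0)$ and $(0,1)$ on an open part of $\Gm$, with quasi-unipotent local monodromy. Suppose that $H^1(\PP^1,j_*(W\otimes K_s))$ is of type $(1,1)$ for all but finitely many $s\in\QQ/\ZZ$. Then $W$ is a sum of Kummer systems.
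\end{lemma}
\proof Let $G_s$ be the quotient by $F^1$ of the Deligne extension of $W\otimes K_s$, and let $e$ be its rank. By (A2), $H^1(\PP^1,G_s)=0$, so that $-\deg G_s-e\le0$. Let $\eta\le0$ be the parabolic degree of $G_s$, which does not depend on $s$. Let $\theta\ge0$ be the sum of the residue eigenvalues on $G_s$ at points of $\Gm$. The residue eigenvalues at $0$ and $\infty$ are fractional parts $\{\alpha_k+s\}$ and $\{\beta_k-s\}$. Thus
\[
-\eta+\theta+\sum_{k=1}^e\big(\{\alpha_k+s\}+\{\beta_k-s\}-1\big)\le0 .
\]
The last sum is a step function of $s$ with mean zero. Hence $\eta=\theta=0$. So the Higgs field vanishes, $W=W^{1,0}\oplus W^{0,1}$ is a sum of unitary local systems, and $W^{0,1}$ has trivial local monodromy at all points of $\Gm$. The same argument for the complex conjugate of $W$ applies to $W^{1,0}$. \qed

Consider a line $\mu(s)=\mu^0+s\delta$, with $\mu^0$ rational and $\delta\ne0$ integral, not contained in a wall. Put $f=f_\delta$ and $L^0=L_{\mu^0}$, so that $L_{\mu(s)}=L^0\otimes f^*K_s$. The local system $V=f_*L^0$ has finite monodromy on each fibre, and
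\begin{equation}\label{eq:mellin}
H^1(Y_t,L_{\mu(s)})=H^1(\Gm,j_*V\otimes K_s).
\end{equation}
In particular, the sum (\ref{eq:dim}) for $V$ equals $n-2$.

\begin{theorem}\label{th:line}
Suppose that $H_{\mu(s)}$ is reducible for all $s$. Then for some $m\le n-2$ and general $t$, the local system $(f^m)_*L^0$ has at least two non-Kummer irreducible constituents, counted with multiplicity.
\end{theorem}
\proof Assume the contrary, and fix a very general $t$. Let $V_1$ be the only non-Kummer constituent of $V$. Suppose that $V_1$ is isomorphic to its translate by $w\mapsto\gamma w$ with $\gamma\neq1$. Then $\gamma$ permutes its at most $n-2$ singular points, and so has order $m\le n-2$. The direct image of $V_1$ under $w\mapsto w^m$ is then reducible, with non-Kummer constituents, against the assumption. So there is no such $\gamma$. By Mackey's criterion, $(f^m)_*L^0$ has exactly one non-Kummer constituent for {\em every} $m$.

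Let ${\cal A}_s$ be the algebra of monodromy invariant endomorphisms of $H_{\mu(s)}$. We show in four steps that ${\cal A}_s=\CC$ for almost all $s\in\QQ/\ZZ$, meaning all but finitely many. As $H_{\mu(s)}$ is semisimple and reducible, this is a contradiction.

{\em Step 1: $H_{\mu(s)}$ is isotypic for almost all $s$.} It is enough to show that $d=1$ in Lemma \ref{lem:proj}. Replacing $\delta$ by $d!\,\delta$, we may assume that the projectors commute with the shift $\sigma:\omega(s)\mapsto f\,\omega(s+1)$. Put
\[
{\cal N}=\Omega^1(Y_t)[s]\big/\big(d+d\log\Phi_{\mu^0}+s\,d\log f\big)\,{\cal O}(Y_t)[s].
\]
The ring $\CC[s]\langle\sigma^{\pm1}\rangle$ is the ring of differential operators on $\Gm$, and ${\cal N}$ is the direct image under $f$ of the connection $L^0$. At the points $x_i$ with $\delta_i=0$ the monodromy of $L^0$ is non-trivial. Hence ${\cal N}$ is the middle extension of $V$, and is a direct sum of Kummer modules and one simple module ${\cal N}_1$.

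Kummer modules are $\CC[s]$-torsion. So the fibre of $H_{\mu(s)}$ at $t$, as a vector space over $\CC(s)$, is ${\cal N}_1\otimes\CC(s)$. A non-zero $\sigma$-stable subspace meets ${\cal N}_1$ in a non-zero submodule, and therefore is the whole space. Thus $d=1$.

{\em Step 2: ${\cal A}_s$ has Hodge type $(0,0)$ for almost all rational $s$.} By (A1), $H_{\mu(s)}=W\otimes U$ with $W$ an irreducible variation and $U$ a constant Hodge structure. Only two adjacent types occur in the product, so $W$ or $U$ has a single type. If $W$ has a single type, the Higgs field vanishes. Then $H_{\mu(s)}$ has a single type by Lemma \ref{lem:basis}, and so does $U$. In either case ${\cal A}_s=\End(U)$ has type $(0,0)$.

{\em Step 3: ${\cal A}_s$ is spanned by classes of curves.} On the threefold ${\cal X}={\cal Y}\times_C{\cal Y}$ consider the function $\psi=f(u)/f(v)$ and the local system
\[
{\cal L}_s=L_{\mu(s)}\boxtimes L_{\mu(s)}^{-1}={\cal L}_0\otimes\psi^*K_s .
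\]
The only cohomology of ${\cal L}_s$ on the fibre $Y_t\times Y_t$ is $H^2=\End(H_{\mu(s)})$. Therefore $H^2({\cal X},{\cal L}_s)={\cal A}_s$. By Step 2 this space is pure of type $(1,1)$.

Take a cyclic \'etale cover of ${\cal X}$ that trivializes ${\cal L}_0$. Embed it equivariantly as a dense open subset of a smooth variety ${\cal X}'$ that is projective over $\Gm$ via $\psi$, and on which the map to the compactification of $C$ is regular. The fibre $X'_t$ of ${\cal X}'$ is a smooth surface. Below we always take the eigenspace of the covering group that corresponds to ${\cal L}_0$. By purity and (A3), every element of ${\cal A}_s$ comes from $H^2({\cal X}',\psi^*K_s)$. By the decomposition theorem (A3), for almost all $s$,
\begin{equation}\label{eq:decomp}
H^2({\cal X}',\psi^*K_s)=H^1(\Gm,j_*W'\otimes K_s)\oplus S .
\end{equation}
Here $W'$ is the local system of first cohomology groups of the general fibres of $\psi$, and $S$ consists of classes supported on finitely many fibres of $\psi$. Thus $S$ lies in the span of the classes of components of those fibres.

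Let $W$ now denote the image of $W'$ in the corresponding local system for the fibration $X'_t\to\Gm$. It is a direct summand of both, as a variation of Hodge structure. The first summand of (\ref{eq:decomp}) restricts onto the Hodge substructure
\[
H^1(\Gm,j_*W\otimes K_s)\subset H^2(X'_t,\psi^*K_s).
\]
Its image in the cohomology of $Y_t\times Y_t$ lies in ${\cal A}_s$, so has type $(1,1)$. The kernel of this last restriction is spanned by classes of boundary curves, and has type $(1,1)$ too. By Lemma \ref{lem:kummer}, $W$ is a sum of Kummer systems, and the substructure is zero for almost all $s$.

Hence ${\cal A}_s$ is spanned by the classes of those components $\Gamma$ of the curves $f(u)=\gamma f(v)$, $\gamma\in\CC^*$, on which ${\cal L}_0$ is trivial.

{\em Step 4: these classes are scalars.} Such a class acts by pull-back and push-forward along the correspondence $\Gamma$. Under (\ref{eq:mellin}) this action is induced by the morphism from $V$ to its $\gamma$-translate that $\Gamma$ defines. For almost all $s$ only $V_1$ contributes to the cohomology. On $V_1$ the morphism is a scalar if $\gamma=1$, and zero otherwise. \qed

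\section{Uniformity in the curve}\label{sec:uniform}

Fix a coset $T=A/\Lambda$ not contained in $R(E,C)$, and a chamber $\Delta\subset A$. After an integer shift, $\mu_1,\ldots,\mu_{n-1}\in(0,1)$ on $\Delta$. By Lemma \ref{lem:basis}, the Hodge subspace $F^0\subset\End(E_\mu)$ is spanned by vectors that do not depend on $\mu\in\Delta$. Let $B_\mu$ be the largest differential submodule of $\End(E_\mu)$ contained in $F^0$.

\begin{lemma}\label{lem:B}
There is a polynomial $P\ne0$ on $A$ of degree at most $\rho^4$ with the following property. Where $\mu\in\Delta$ and $P(\mu)\ne0$, the module $B_\mu$ has constant rank, depends analytically on $\mu$, is unitary, and contains all monodromy invariant endomorphisms of $E_\mu$.
\end{lemma}
\proof The module $B_\mu$ is annihilated exactly by the span of the derivatives of order less than $\rho^2$ of the linear forms that vanish on $F^0$. The $k$-th derivatives have degree at most $k$ in $\mu$. Take for $P$ a non-zero minor of maximal size in the resulting matrix, evaluated at a suitable point of $C$. This gives the first two properties.

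Suppose that $E_\mu$ is irreducible. Clearly $B_\mu$ is an algebra normalized by the monodromy. Its radical must be zero, so the trace form on $B_\mu$ is non-degenerate. By (A1), $B_\mu$ is a subvariation. Since $F^1$ is orthogonal to $F^0$ for the trace form, $B_\mu$ has type $(0,0)$. By maximality it is then stable under the adjoint for the invariant Hermitian form.

Irreducible $E_\mu$ are dense in $\Delta$, so this stability holds by continuity whenever $P(\mu)\ne0$. The adjoint exchanges the types $(k,-k)$ and $(-k,k)$. Hence $B_\mu$ has type $(0,0)$ and is unitary. The Hodge components of an invariant endomorphism are invariant. Those with $k\ge0$ lie in $B_\mu$ by definition, and the others are adjoints of such. \qed

\begin{theorem}\label{th:finite}
For fixed $n$, only finitely many cosets occur as irreducible components of the sets $R(E,C)$, as $C$ runs through all univariate specializations.
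\end{theorem}
\proof Suppose that $T_1,T_2,\ldots$ are distinct components of $R(E,C_1),R(E,C_2),\ldots$. Take a coset $T=A/\Lambda$ of least dimension that contains infinitely many of them, and discard terms so that $T_j\subsetneq T$ for all $j$. Then $T\not\subset R(E,C_j)$. Each proper subcoset of $T$ contains only finitely many $T_j$. As there are countably many subcosets, we can choose torsion points of the $T_j$ with the same property.

Put $M=(\rho^2)!$. Using a rational base point, identify $A/M\Lambda$ with $\Gm^r$, and lift the chosen points to $z_j\in\Gm^r$. The map $\Gm^r\to T$ is defined over a cyclotomic field $K$. For $\tau\in{\rm Gal}(\overline\QQ/\QQ)$ the conjugate map parametrizes the conjugate coset $T^\tau$ by the same torus. There are finitely many conjugate maps, each with finitely many chambers modulo $M\Lambda$.

For the curve $C_j$, the projectors $\varepsilon_i$ of $\End(E)$ are rational functions on $\Gm^r$ by Lemma \ref{lem:proj}. They are fixed by a subgroup $G_j\subset{\rm Gal}(\overline\QQ/K)$ of index at most $M$.

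The sets $\tau G_jz_j$ become equidistributed in the compact torus as $j\to\infty$, uniformly in $\tau$. Indeed, a non-trivial character takes at $z_j$ a value of order $N\to\infty$. The sum of its conjugates over a coset of a subgroup of bounded index in $(\ZZ/N)^*$ is an average of Gauss sums, hence is $O(\sqrt N)=o(\varphi(N))$. The polynomials of bounded degree and norm one form a compact set. So we can fix $j$ so large that, for each $\tau$ and each chamber $\Delta$ of $T^\tau$,
\begin{quote}
$(*)$ no non-zero polynomial of degree at most $\rho^4$ vanishes at all points of $\Delta$ above $\tau G_jz_j$.
\end{quote}

For $\gamma\in\pi_1(C_j)$, the rational function ${\rm tr}(\gamma\varepsilon_i)$ is a sum of eigenvalues of $\gamma$, and so is regular off the walls. A limit of characters of a given dimension is a character. Hence at every point $z$ these functions give a semisimple representation $Q_i(z)$, and $\bigoplus_iQ_i(z)$ is the semisimplification of $\End(E)$ at $z$. Since $E$ is generically irreducible, we can number them so that $Q_1$ consists of the scalars. At $z_j$ the representation $E$ is semisimple and reducible. Therefore $Q_i(z_j)$ has an invariant vector for some $i>1$.

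Take a torsion point $z'$ whose image is not in $R(E,C_j)$. There $E$ is irreducible on all finite covers, so $Q_i(z')$ has infinite image. Its traces are algebraic integers in a fixed number field. Thus some conjugate $Q_i^\tau(\tau z')$ has a trace of absolute value greater than its dimension. Let $\Delta$ be the chamber of $T^\tau$ containing a point above $\tau z'$, and take $B_\mu$ and $P$ for this chamber.

At nearby generic points $\mu\in\Delta$ the representation $Q_i^\tau$ is isotypic and not unitary. Hence $\varepsilon_i^\tau B_\mu=0$ there, and by analyticity at all generic points of $\Delta$. It follows by continuity that
\[
{\rm char}\,\End(E_\mu)-{\rm char}\,Q_i^\tau(\mu)-{\rm char}\,B_\mu
\]
is the character of a representation whenever $\mu\in\Delta$ and $P(\mu)\neq0$. As $B_\mu$ contains all invariants, $Q_i^\tau(\mu)$ has none. By $(*)$ we can take $\mu$ above a point $\sigma z_j$ with $\sigma\in\tau G_j$. But then $Q_i^\tau(\mu)$ is the $\sigma$-conjugate of $Q_i(z_j)$, which has an invariant vector. This is a contradiction. \qed

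\section{Specializations of Lauricella's $F_D$ function}\label{sec:proofs}

\begin{theorem}\label{th:split}
Let $T=A/\Lambda$ be a coset of positive dimension in $R(H,C)$. There is a substitution $g$, of degree bounded in terms of $T$, that splits the integrand for every $[\mu]\in T$. Some power of each $f_\lambda$, $\lambda\in\Lambda$, is a rational function of $g$.
\end{theorem}
\proof Choose $\delta\in\Lambda$ with $\delta_i\ne0$ for every $i$ such that $\mu_i$ is not constant on $A$, and put $f=f_\delta$. Let $\lambda^1,\ldots,\lambda^r$ be a basis of $\Lambda$, and put $h_k=f_{\lambda^k}$. Choose distinct primes $\ell_k>2n\deg f\deg h_k$ that do not divide the denominator of the base point $\mu^0$. Put $\mu^1=\mu^0+\sum\lambda^k/\ell_k$ and $L^1=L_{\mu^1}$.

Theorem \ref{th:line} applies to the line $\mu^1+s\delta$. It gives $F=f^m$, with $m\le n-2$, and an idempotent $e\in\End(F_*L^1)$ whose image and kernel both contain a non-Kummer constituent. We work over the algebraic closure $\Bbbk$ of $\CC(C)$, or equivalently at a very general $t$.

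The algebra $\End(F_*L^1)$ has a basis indexed by the components $\Gamma$ of the curve $F(u)=F(v)$ on which $L^1\boxtimes(L^1)^{-1}$ is trivial. On such a component each primary part of this local system is trivial, so $h_k(u)/h_k(v)$ is an $\ell_k$-th power. Its degree on $\Gamma$ is at most $2\deg F\deg h_k<\ell_k$, so it is constant. The constant is a root of unity, as one sees by comparing the norms of $h_k(u)$ and $h_k(v)$ to $\Bbbk(F)$. Thus $h_k(u)^N=h_k(v)^N$ on all these components, for some $N\ge1$.

By L\"uroth's theorem, $\Bbbk(F,h_1^N,\ldots,h_r^N)=\Bbbk(g)$ with $\deg g\le\deg F$. All the components $\Gamma$ lie in the curve $g(u)=g(v)$. Hence $e$ comes from $\End(g_*L^1)$, and gives a decomposition $g_*L^1=V_1\oplus V_2$. Since $L^1$ has finite monodromy on ${\cal Y}$, this decomposition is defined over a finite cover of an open part of $C$.

For $\mu\in A$, the quotient $\Phi_\mu/\Phi_{\mu^1}$ is a product of complex powers of the $h_k^N$. So $L_\mu=L^1\otimes g^*M_\mu$ with $M_\mu$ of rank one, and
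\[
g_*L_\mu=(V_1\otimes M_\mu)\oplus(V_2\otimes M_\mu).
\]
By (\ref{eq:dim}) and the choice of $e$, both summands have non-zero $H^1$ at general points of our line. They have no $H^0$ or $H^2$, because $L_\mu$ is non-trivial.

At a given point $w$, the dimensions of the local invariants of the two summands are upper semicontinuous in $\mu$. Their sum is the number of points of $Y_t$ above $w$, which does not depend on $\mu$. So both are constant on the connected complement of the walls in $A$. The two Euler characteristics are therefore constant, and $g$ splits the integrand on all of $T$. \qed

\noindent{\bf Proof of Theorem \ref{th:main}.} By Theorem \ref{th:finite} there are finitely many possible components of the sets $R(H,C)$. Take $N_0$ larger than the orders of the zero-dimensional ones, and than the degree bounds of Theorem \ref{th:split} for the others. \qed

\noindent{\bf Proof of Theorem \ref{th:sl}.} Suppose that $[\mu]$ lies in a component $T=A/\Lambda$ of $R(\mathfrak{sl}(H),C)$. If $k\lambda_i+l\lambda_j$ vanishes on $\Lambda$, then a multiple of $k\mu_i+l\mu_j$ is an integer on all of $T$. There are finitely many possible $T$. So for large $N_0$ the hypothesis implies that the linear forms $\lambda_1,\ldots,\lambda_n$ on $\Lambda$ are non-zero and pairwise non-proportional.

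We claim that $T\not\subset R(H,C)$. Otherwise take $g$ from Theorem \ref{th:split}; it has degree at least $2$. At two points of one fibre of $g$, the orders of the functions $f_\lambda$ are proportional linear forms in $\lambda$. Hence each $x_i$ is alone in its fibre. But a rational function of degree at least $2$ is totally ramified at no more than two points.

Take a real point of $A$ that lies on a wall $\mu_n\in\ZZ$ and on no other wall. After an integer shift, $\mu_1,\ldots,\mu_{n-1}\in(0,1)$ near it. By Lemma \ref{lem:basis}, the Hodge subspaces on the two sides of the wall are
\[
F'=\langle\omega_0,\ldots,\omega_{p-1}\rangle\subset F''=\langle\omega_0,\ldots,\omega_p\rangle .
\]
Choose generic points $\mu'$ and $\mu''$ on these two sides, and a base point in $C(k_0)$. Let $G$ be the group generated by the scalars and the identity component of the differential Galois group at $\mu'$. It is reductive and acts irreducibly. By (A1) it is normalized by the Hodge cocharacter, and hence contains it. This cocharacter has weights $0$ and $1$, and its weight one space is $F'$.

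The same holds at $\mu''$ with $F''$. An automorphism of $\CC$ over $k_0$ carries $\mu''$ to $\mu'$, carries one differential module to the other, and fixes $F''$. So $G$ also has a cocharacter with weights $0,1$ and weight one space $F''$.

The two associated parabolic subgroups contain a common maximal torus. Conjugating each cocharacter inside its parabolic subgroup, we may put both in this torus. Their quotient has weights $(1,0,\ldots,0)$. Let $\ell\oplus H_0$ be its weight decomposition, with $\dim\ell=1$, and let ${\mathfrak g}_{-1}$ be the weight $-1$ part of the Lie algebra ${\mathfrak g}$ of $G$. The subspace $\ell\oplus{\mathfrak g}_{-1}\ell$ is ${\mathfrak g}$-stable. By irreducibility, ${\mathfrak g}\supset{\rm Hom}(\ell,H_0)$, and dually ${\mathfrak g}\supset{\rm Hom}(H_0,\ell)$. These generate $\mathfrak{sl}(n-2)$. This contradicts $[\mu']\in R(\mathfrak{sl}(H),C)$. \qed

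\section{Application: Identities with Appell's $F_1$ function}

Now let $n=5$, and write $x,y$ for the two arguments of $F_1$. Call $\mu$ {\em exceptional} if it is rational, with least common denominator $N$, and
\[
\{k\mu_1\}+\cdots+\{k\mu_5\}=2
\]
holds for at most one $k\in(\ZZ/N)^*$. In these cases the monodromy of Appell's system is finite or lies in an arithmetic lattice of $PU(2,1)$; see \cite{DM}. In the finite case all specializations are reducible. In the arithmetic case the preimages of Shimura curves give reducible specializations.

\begin{theorem}\label{th:f1}
Suppose that $\mu\in(\CC\setminus\ZZ)^5$ is not exceptional. A univariate specialization of Appell's $F_1$ system is reducible if and only if it factors through one of the following. We allow permutations of the five points, integer shifts of the exponents, and the change $\mu\mapsto-\mu$.
\begin{align}
&\app1{a;\;b,\,b}{1+2b-a}{t,\,\frac1t},\label{f:1}\\
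&\app1{3b-\frac12;\;b,\,b}{2b+\frac12}{t^2,\,(1-t)^2},\label{f:2}\\
&\app1{2b;\;b,\,\frac12-b}{2b+\frac12}{1+2t,\,\frac t{t+2}},\label{f:3}\\
&\app1{2b-\frac13;\;b,\,b}{b+\frac23}{t^3,\,-(1+t)^3},\label{f:4}\\
&\app1{3b-\frac12;\;b,\,b}{b+\frac12}{(1+t)^2,\,(1-t)^2}.\label{f:5}
\end{align}
Each of these five functions satisfies a second order Fuchsian equation in $t$.
\end{theorem}
\proof Regard $x_1,\ldots,x_4$ as independent, and write $\partial_i=\partial/\partial x_i$. The classes $\partial_i\omega_0$ span $H_\mu$, with the single relation $\sum\partial_i\omega_0=0$. Further,
\[
\sum x_i\partial_i\omega_0=(\mu_5-1)\,\omega_0,\qquad
(x_i-x_j)\,\partial_i\partial_j\omega_0=\mu_j\partial_i\omega_0-\mu_i\partial_j\omega_0 .
\]
Along the curve this gives $\dot\omega_0=\sum\dot x_i\partial_i\omega_0$ and
\begin{equation}\label{eq:xi}
\ddot\omega_0=\sum_i\xi_i\,\partial_i\omega_0,\qquad
\xi_i=\ddot x_i-\sum_{j\ne i}\mu_j\frac{(\dot x_i-\dot x_j)^2}{x_i-x_j}.
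\end{equation}
So $\omega_0$ satisfies a second order equation exactly when
\begin{equation}\label{eq:det}
\det\big(1,\;x_i,\;\dot x_i,\;\xi_i\big)_{i=1,\ldots,4}=0 .
\end{equation}
This is a form of the non-linear equation in \cite[Section 5]{Vid}. It is affine linear in $\mu$.

Suppose that $\mu\in(0,1)^5$ has sum $2$, and $H_\mu$ is reducible. By (A1), $H_\mu$ is a sum of two proper subvariations. The line $F^1=\langle\omega_0\rangle$ lies in one of them, so (\ref{eq:det}) holds.

If $\mu$ is rational and not exceptional, and $H_\mu$ is reducible, this applies to two distinct Galois conjugates of $\mu$. Then (\ref{eq:det}) holds on the line through them. Since $R(H,C)$ is defined over $\QQ$, the class $[\mu]$ lies in a component of positive dimension. For non-rational $\mu$ the same is true by Lemma \ref{lem:cosets}. The one-dimensional subcosets of this component are Zariski dense in it, and our list is finite. So it is enough to show that every line $\mu(s)$ of reducible exponents is on the list.

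Fix a very general $t$. By Theorem \ref{th:line}, $(f^m)_*L^0$ has at least two non-Kummer constituents. Their contributions to (\ref{eq:dim}) add up to $3$. So one of them, $V_1$, has a single singular point in $\Gm$, which we scale to $w=1$.

The system $L^0$ embeds in the pull-back of $V_1$, and thereby defines a line in a fibre of $V_1$. The stabilizer of this line in $\pi_1(\PP^1\setminus\{0,1,\infty\})$ defines a Belyi covering through which $f^m$ factors. We obtain a rational function $h$ of some degree $D$ with
\[
L_{\mu(s)}=h^*M_s,
\]
where $M_s$ has rank one and non-zero cohomology. For irrational $s$, the singular set $S$ of $M_s$ is defined over $\overline\QQ$ and has at least three points. At least two of these have irrational exponents.

Let $\nu$ be the total ramification of $h$ outside $S$. Then $\nu\ge1$, since otherwise $x(t)$ would be defined over $\overline\QQ$. Hurwitz' formula gives $|h^{-1}(S)|=D(|S|-2)+2+\nu$. Exactly five points of $h^{-1}(S)$ are among the $x_i$. Any other one is a ramification point above a point with a rational exponent. Hence
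\[
(|S|-2)\lceil D/2\rceil+\nu\le3 .
\]
The case $|S|=4$, $D=2$ is impossible, because both ramification points would lie above $S$. So $|S|=3$ and $2\le D\le4$.

Let $\alpha,\beta,\gamma$ be the exponents of $M_s$, so that $\alpha+\beta+\gamma\in\ZZ$. Counting points leaves $\nu=1$ and the following branching patterns, up to the order of the three points.
\[
\begin{array}{c|c|c|c|c|c}
D&\mbox{above }\alpha&\mbox{above }\beta&\mbox{above }\gamma&\gamma&\mbox{case}\\ \hline
2&1+1&1+1&2&\mbox{any}&(\ref{f:1})\\
3&3&1+1+1&2+1&1/2&(\ref{f:2})\\
3&2+1&2+1&2+1&1/2&(\ref{f:3})\\
3&2+1&1+1+1&3&\pm1/3&(\ref{f:4})\\
4&3+1&2+1+1&2+2&1/2&(\ref{f:5})\\
4&4&1+1+1+1&2+2&1/2&(\ref{f:1})\\
4&2+2&2+1+1&2+2&1/2&(\ref{f:1})
\end{array}
\]
In the last two rows $h$ is, after a M\"obius transformation, the square of a quadratic function. So they reduce to the first row. There the five points are symmetric under an involution that fixes one of them, which gives (\ref{f:1}).

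For rows two to five, the existence of $h$ amounts to the following identities in $u$, with unknown constants $\kappa,d,p,q$:
\begin{align*}
(u-1)(u-x)(u-y)-\kappa&=u(u-d)^2,\\
u^2(u-x)-\kappa(u-y)&=(u-1)(u-d)^2,\\
(u-1)(u-x)(u-y)-\kappa u&=(u-d)^3,\\
(u-1)^2(u-x)(u-y)-\kappa u&=(u^2+pu+q)^2 .
\end{align*}
Comparing coefficients, and using $x\ne y$, we get respectively
\begin{gather*}
(1+x+y)^2=4(x+y+xy),\qquad (x,y)=\Big(1+2d,\frac d{d+2}\Big),\\
(1+x+y)^3=27xy,\qquad (x+y,\,xy)=(4-2q,\,q^2).
\end{gather*}
These are the curves in (\ref{f:2})--(\ref{f:5}). The parameters are read off from the table and (\ref{eq:euler}).

Conversely, in each case $H^1(\PP^1,j_*M_s)$ is a rank one summand of $H_\mu$. In each of (\ref{f:1})--(\ref{f:5}) the exponents lie in $(0,1)^5$ for an open set of real parameters. So (\ref{eq:det}) holds there, and hence identically. \qed

The second order equations are computed from (\ref{eq:xi}). The family (\ref{f:1}) is related to a Gauss function in \cite[Section 5]{Vid}. The function (\ref{f:5}) satisfies
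\[
\frac{d^2F}{dt^2}+\left(\frac{4b}t+\frac{6b\,t}{t^2-4}\right)\frac{dF}{dt}+\frac{4b(6b-1)}{t^2-4}\,F=0,
\]
and so does $\displaystyle\hpg{2b,\;3b-\frac12}{2b+\frac12}{\frac{t^2}4}$.

In (\ref{f:2}) and (\ref{f:4}) the three points $1,x,y$ have equal exponents. Their permutations act on the $t$-line and preserve the equation up to power factors. All singular points of the equation are ramification points of the quotient map, which has three branch values. So these two equations are pull-backs of Gauss equations, of degree $6$.

The function (\ref{f:3}) is different. Its equation is
\[
\frac{d^2F}{dt^2}+\left(\frac{\frac12+b}t+\frac{6b}{2t+1}+\frac{\frac12-b}{t+2}\right)\frac{dF}{dt}
+\frac{2b}t\left(\frac{2b}{2t+1}-\frac{1-2b}{(t+2)^2}\right)F=0 .
\]
The local exponent differences at $t=0,-\frac12,-2,\infty$ are $\frac12-b$, $1-3b$, $3b-\frac12$ and $b$. For irrational $b$ these numbers are irrational, and no two of them have a rational ratio. Under a rational pull-back they would have to lie above four different singular points. Hence this Heun equation is not a pull-back of a Gauss equation by a rational function, even after multiplication by a power function.

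\section{Appendix}

We first state the results quoted above.
\begin{itemize}
\item[(A1)] A polarized complex variation of Hodge structure on a smooth algebraic curve has semisimple monodromy. It is a direct sum $\bigoplus W_i\otimes U_i$, where the $W_i$ are variations with irreducible and pairwise non-isomorphic local systems, and the $U_i$ are constant Hodge structures \cite[1.11--1.13]{Del87}. Applied to tensor constructions, this shows that the Hodge cocharacter normalizes the Zariski closure of the monodromy group.

\item[(A2)] Let $W$ be as in Lemma \ref{lem:kummer}, and let $\overline W$ be its Deligne extension, with residue eigenvalues in $[0,1)$. Then $H^1(\PP^1,j_*W)$ has a Hodge structure of weight $2$ whose $(0,2)$-part is $H^1(\PP^1,\overline W/F^1)$. In the geometric case it is compatible with the Leray spectral sequence \cite{Zuc}. The parabolic degree of $\overline W/F^1$, that is, its degree plus the sum of its residue eigenvalues, is at most zero. It is zero only if the Higgs field vanishes \cite{Sim90}.

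\item[(A3)] For a smooth variety, the weight $k$ part of $H^k$ comes from any smooth compactification \cite{Del71}. For a projective map $\psi$ from a smooth variety onto a smooth curve, $R\psi_*\CC$ is a direct sum of shifts of sheaves $j_*W$, with $W$ a semisimple local system, and of skyscraper sheaves \cite[6.2.5]{BBD}. We apply (A2) and (A3) to coefficients of finite order by passing to a cyclic cover and taking an eigenspace.

\item[(A4)] Let $S\subset\CC^n$ and $T\subset(\CC^*)^n$ be irreducible closed subvarieties of the same dimension, both defined over $\overline\QQ$. If $\exp(2\pi iS)\subset T$, then $T$ is a torsion translate of a subtorus. This is the lemma in the appendix of \cite{BW}, credited there to J.-K.~Yu. It rests on the Gelfond--Schneider theorem.
\end{itemize}

We finish with related work and the origin of the methods. The monodromy of the full Lauricella family, and of full families of cyclic covers, is well studied; see for instance \cite{DM,Ven,Rains,ST}. Zarhin \cite{Zar} determines endomorphism rings of superelliptic Jacobians under hypotheses on the Galois group of the branch points. For one fixed variation of Hodge structure, Baldi, Klingler and Ullmo \cite{BKU} prove a finiteness theorem for atypical subvarieties of positive dimension. For one fixed non-arithmetic ball quotient, finiteness of the maximal totally geodesic subvarieties is due to \cite{BFMS,BU}. These finiteness theorems do not identify the subvarieties, and are not uniform in the exponents.

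Lemma \ref{lem:cosets} follows Simpson's comparison of Betti and de Rham structures \cite{Sim93,BW}. Step 1 of Theorem \ref{th:line} uses the algebraic Mellin transform of Loeser and Sabbah \cite{LS}; see also \cite{GL,Kat12}. The idea of controlling the monodromy of a family through a generic character twist is taken from Lawrence and Sawin \cite{LaS}. That a rank one summand with a free parameter comes from a map to a curve, as in the proof of Theorem \ref{th:f1}, is a case of Arapura's theorem \cite{Ara}. The equidistribution used in Theorem \ref{th:finite} is an elementary case of \cite{Bilu}. The last step in the proof of Theorem \ref{th:sl} is a criterion of Kostant; see \cite[Chapter 1]{Kat90}.

\begin{thebibliography}{99}\small
\bibitem{Ara} D. Arapura, Geometry of cohomology support loci for local systems I, {\em J. Algebraic Geom.} 6 (1997).
\bibitem{BFMS} U. Bader, D. Fisher, N. Miller, M. Stover, Arithmeticity, superrigidity and totally geodesic submanifolds of $SU(1,n)$, {\em Invent. Math.} 233 (2023).
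\bibitem{BKU} G. Baldi, B. Klingler, E. Ullmo, On the distribution of the Hodge locus, {\em Invent. Math.} 235 (2024).
\bibitem{BU} G. Baldi, E. Ullmo, Special subvarieties of non-arithmetic ball quotients and Hodge theory, {\em Ann. of Math.} 197 (2023).
\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, {\em Ast\'erisque} 100 (1982).
\bibitem{Bilu} Yu. Bilu, Limit distribution of small points on algebraic tori, {\em Duke Math. J.} 89 (1997).
\bibitem{BW} N. Budur, B. Wang, Cohomology jump loci of quasi-projective varieties, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015); arXiv:1211.3766.
\bibitem{Del71} P. Deligne, Th\'eorie de Hodge II, {\em Publ. Math. IH\'ES} 40 (1971).
\bibitem{Del87} P. Deligne, Un th\'eor\`eme de finitude pour la monodromie, in {\em Discrete groups in geometry and analysis}, Progr. Math. 67, Birkh\"auser, 1987.
\bibitem{DM} P. Deligne, G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, {\em Publ. Math. IH\'ES} 63 (1986).
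\bibitem{GL} O. Gabber, F. Loeser, Faisceaux pervers $\ell$-adiques sur un tore, {\em Duke Math. J.} 83 (1996).
\bibitem{Kat90} N. Katz, {\em Exponential sums and differential equations}, Princeton, 1990.
\bibitem{Kat12} N. Katz, {\em Convolution and equidistribution}, Princeton, 2012.
\bibitem{LaS} B. Lawrence, W. Sawin, The Shafarevich conjecture for hypersurfaces in abelian varieties, arXiv:2004.09046.
\bibitem{LS} F. Loeser, C. Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes, {\em Comment. Math. Helv.} 66 (1991).
\bibitem{Loo} E. Looijenga, Uniformization by Lauricella functions: an overview of the theory of Deligne--Mostow, in Progr. Math. 260, Birkh\"auser, 2007.
\bibitem{Rains} E. Rains, The monodromy of cyclic Pryms, arXiv:2512.19597.
\bibitem{Sim90} C. Simpson, Harmonic bundles on noncompact curves, {\em J. Amer. Math. Soc.} 3 (1990).
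\bibitem{Sim93} C. Simpson, Subspaces of moduli spaces of rank one local systems, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 26 (1993).
\bibitem{ST} I. Spelta, C. Tamborini, Families of cyclic curve coverings with maximal monodromy, arXiv:2512.23479.
\bibitem{Ven} T. N. Venkataramana, Monodromy of cyclic coverings of the projective line, {\em Invent. Math.} 197 (2014).
\bibitem{Vid} R. Vid\=unas, Specialization of Appell's functions to univariate hypergeometric functions, {\em J. Math. Anal. Appl.} 355 (2009); arXiv:0804.0655.
\bibitem{Zar} Yu. Zarhin, Endomorphisms of superelliptic Jacobians, {\em Math. Z.} 261 (2009).
\bibitem{Zuc} S. Zucker, Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric, {\em Ann. of Math.} 109 (1979).
\end{thebibliography}

\end{document}
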